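\documentclass[pra,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ub}{\bar u}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Sharp conditions for the absence of Landau and Beliaev damping in driven three-component Bose--Einstein condensates in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damping of a three-component Bose-Einstein condensate in a $d$-dimensional optical lattice, driven in the $V$ or $\Lambda$ configuration. Earlier work predicted protection from Landau damping only below the laser-induced gap. We show that the Landau and Beliaev rates can vanish identically, for all three branches, over the whole Brillouin zone, and for any thermal occupations. For arbitrary repulsive interactions and a drive above an explicit bound, every three-quasiparticle resonance is closed if and only if an explicit effective interaction is at least $6d$ times the tunneling amplitude and the detuning avoids a window in which the top branch splits into two dark-state quanta. In two solvable models we obtain the exact criterion at every drive strength. For generic stable condensates an arbitrarily weak drive suffices at small enough tunneling, whereas the undriven miscible mixture always has an open resonance.
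\end{abstract}

\maketitle

Bose-Einstein condensates (BECs) with several internal states combine superfluidity with coherent control of the atomic spin~\cite{kawaguchi,stamper}. When three states are coupled in a $V$ or $\Lambda$ configuration, one superposition decouples from the fields. Such dark states underlie electromagnetically induced transparency and slow light~\cite{fleischhauer,hau}. In a condensate each dressed state carries a branch of collective modes, and the lifetime of these modes limits how long a spin or density pattern survives. The leading decay mechanisms involve three quasiparticles. A mode either merges with a thermal excitation, which is Landau damping~\cite{pitaevskii,giorgini}, or splits in two, which is Beliaev damping~\cite{beliaev}. A recent treatment of both for the uniform scalar gas is given in Ref.~\cite{derezinski}.

These processes can be forbidden by energy and momentum conservation, as is known for dipolar gases~\cite{natu} and quantum magnets~\cite{zhitomirsky}. For a scalar lattice BEC with on-site interaction $U$, filling $n$, and tunneling $J$, Tsuchiya and Griffin~\cite{tsuchiya} found that damping disappears at $Un\ge6dJ$, where the phonon dispersion ceases to bend upward. Several components bring additional channels between branches, whose Beliaev rates were computed for two coherently coupled components without a lattice by Recati and Piazza~\cite{recati}. Closest to our problem, Shchedrin, Jaschke, and Carr~\cite{sjc3,sjc2} considered driven lattice BECs with a special interaction matrix. They predicted no Landau damping below the laser-induced gap and a reduced, nonzero rate above it. In this Letter we show that both kinds of damping can be removed for \emph{every} mode, below and above the gap. We give a sufficient condition valid at any drive strength, Eq.~(\ref{weak}), and a necessary and sufficient condition for the absence of resonances at strong drive and arbitrary repulsive interactions, Eq.~(\ref{main}). For the interaction matrix of Ref.~\cite{sjc3} we settle the question at all Rabi frequencies, and find that the gap alone does not protect the modes below it.

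Our starting point is the lowest-band Hamiltonian on a $d$-dimensional cubic lattice, in the frame rotating with the fields,
\begin{align}
H={}&-J\sum_{\langle r,r'\rangle}\sum_j\big(\wh b^\dagger_{rj}\wh b_{r'j}+{\rm H.c.}\big)
+\sum_{r,j,j'}h_{jj'}\wh b^\dagger_{rj}\wh b_{rj'}\nn\\
&+\frac12\sum_{r,j,j'}U_{jj'}\wh b^\dagger_{rj}\wh b^\dagger_{rj'}\wh b_{rj'}\wh b_{rj}.
\label{ham}
\end{align}
Here $\wh b_{rj}$ annihilates an atom in state $j=a,b,c$ on site $r$, $J>0$, and $\hbar$ and the lattice constant are set to one. In the $V$ configuration, with Rabi frequencies $\Omega_s,\Omega_p>0$ and detuning $\Delta$,
\begin{equation}
h=\begin{pmatrix}\Delta&-\Omega_s/2&0\\-\Omega_s/2&0&-\Omega_p/2\\0&-\Omega_p/2&\Delta\end{pmatrix}.
\end{equation}
Up to a constant, the $\Lambda$ configuration is obtained by exchanging $a\leftrightarrow b$ and reversing the sign of $\Delta$. All results below carry over with this substitution. Measured from the lowest one, the eigenvalues of $h$ are
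\begin{equation}
\delta_0=0,\qquad\delta_1=\tfrac12(\Omega+\Delta),\qquad\delta_2=\Omega,
\end{equation}
where $\Omega=\sqrt{\Delta^2+\Omega_s^2+\Omega_p^2}$. We denote the real unit eigenvectors by $e_0,e_1,e_2$. The dark state is $e_1$.

The uniform condensate $\psi$ minimizes $\psi^\dagger h\psi+\frac12\sum U_{jj'}|\psi_j|^2|\psi_{j'}|^2$ at fixed filling $|\psi|^2=n$. Replacing $\psi_j$ by $|\psi_j|$ does not raise the energy, so we take $\psi_j=\sqrt{n_j}=\sqrt n\,\phi_j\ge0$. We introduce the real symmetric matrices
\begin{align}
K_{jj'}&=h_{jj'}+\delta_{jj'}\Big(\sum_lU_{jl}n_l-\mu\Big),\nn\\
G_{jj'}&=\sqrt{n_jn_{j'}}\,U_{jj'},
\label{KG}
\end{align}
with the chemical potential $\mu$ measured from the band bottom. Neither matrix depends on $J$. The Gross-Pitaevskii equation reads $K\phi=0$, and it forces every $\phi_j>0$. By the Perron-Frobenius theorem the eigenvalues of $K$ are then $0=\kappa_0<\kappa_1\le\kappa_2$. We call the condensate stable if $K+2G$ is positive definite, and write $\lambda_-$ and $\lambda_+$ for its smallest and largest eigenvalues.

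The kinetic energy is $t_k=4J\sum_i\sin^2(k_i/2)$, with bandwidth
\begin{equation}
W=4dJ.
\end{equation}
With $A=t_k+K$ and $B=A+2G$, the Bogoliubov equations for the real three-component amplitudes are
\begin{equation}
(A+G)\cU+G\cV=E\,\cU,\quad(A+G)\cV+G\,\cU=-E\cV.
\label{bdg}
\end{equation}
In terms of $f=\cU+\cV$ and $g=\cU-\cV$ they become $Bf=Eg$ and $Ag=Ef$, with $f\cdot g=1$. The squares of the branches $E_0\le E_1\le E_2$ are therefore the eigenvalues of $A^{1/2}BA^{1/2}$. The branches depend on $k$ only through $t=t_k$. They are continuous and piecewise analytic in $t$, and the Hellmann-Feynman theorem gives
\begin{equation}
\frac{dE}{dt}=|\cU|^2+|\cV|^2=\frac{|f|^2+|g|^2}{2}\ge1.
\label{HF}
\end{equation}
Since $K$ has rank two, two branches have gaps $m_\nu=E_\nu(0)>0$, while $E_0$ is a gapless phonon, as in the two-component case~\cite{goldstein,abad}. The Bogoliubov matrices of Ref.~\cite{sjc3} contain $h$ in place of $K$. Because $h$ has a negative eigenvalue, one branch there can become imaginary, and it is discarded. In the expansion about the stationary state this branch is the Goldstone mode of the conserved atom number, and we must keep it.

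Damping arises from the cubic part of Eq.~(\ref{ham}), which is $\sum U_{jj'}\psi_j\,\delta\wh b^\dagger_{rj}\delta\wh b^\dagger_{rj'}\delta\wh b_{rj'}+{\rm H.c.}$ with $\delta\wh b_{rj}=\wh b_{rj}-\psi_j$. It couples the modes $\alpha=(\nu,k)$ and $\beta=(\nu',q)$ to $\gamma=(\nu'',k+q)$ with the vertex
\begin{align}
M=\sum_j\frac1{2\psi_j}\Big[&(Gf_\alpha)_j(f_{\beta j}f_{\gamma j}+g_{\beta j}g_{\gamma j})\nn\\
+{}&(Gf_\beta)_j(f_{\alpha j}f_{\gamma j}+g_{\alpha j}g_{\gamma j})\nn\\
+{}&(Gf_\gamma)_j(f_{\alpha j}f_{\beta j}-g_{\alpha j}g_{\beta j})\Big].
\label{vertex}
\end{align}
The Landau and Beliaev rates are the golden-rule expressions~\cite{giorgini,tsuchiya}
\begin{align}
\Gamma^L_\alpha&=\pi\sum_{\nu',\nu''}\int\!\frac{d^dq}{(2\pi)^d}M^2(N_\beta-N_\gamma)\,\delta(D),\nn\\
\Gamma^B_\gamma&=\frac\pi2\sum_{\nu,\nu'}\int\!\frac{d^dq}{(2\pi)^d}M^2(1+N_\alpha+N_\beta)\,\delta(D),
\label{rates}
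\end{align}
taken at fixed $k$ and fixed $k+q$, respectively. Here the $N$ are occupation numbers and
\begin{equation}
D=E_\nu(k)+E_{\nu'}(q)-E_{\nu''}(k+q).
\end{equation}
Momenta add modulo $2\pi$, so umklapp processes are included. The zero-momentum phonon is the condensate itself and is excluded. We call the channel $\nu''\leftrightarrow\nu+\nu'$ \emph{closed} if $D$ never vanishes. If all channels are closed, all rates~(\ref{rates}) are zero for any occupations.

To control $D$ on the whole zone we write $t_k=W\sin^2\theta_k$ with $0\le\theta_k\le\pi/2$, and consider the unit vectors
\begin{equation}
s(k)=d^{-1/2}(\cos k_1,\sin k_1,\dots,\cos k_d,\sin k_d).
\end{equation}
They satisfy $s(k)\cdot s(k')=\cos2\theta_{k-k'}$, so $2\theta_{k-k'}$ is a geodesic distance on a sphere. The triangle inequality for $s(0)$, $s(k)$, and $s(k+q)$ gives
\begin{equation}
|\theta_{k+q}-\theta_k|\le\theta_q,\qquad|t_{k+q}-t_k|\le\sqrt{Wt_q}.
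\label{triangle}
\end{equation}
The second bound follows from the first and $\sin^2\theta-\sin^2\theta'=\sin(\theta+\theta')\sin(\theta-\theta')$. On the zone diagonal, $k=2\theta_k(1,\dots,1)$, the angles add exactly as long as their sum is at most $\pi/2$. A Euclidean version of this embedding argument was used by Lukkarinen to exclude three-phonon collisions in harmonic crystals~\cite{spohn}. The spherical distance is what makes our threshold sharp.

We first apply Eq.~(\ref{triangle}) to the phonons, where closing the channel amounts to strict subadditivity of the dispersion~\cite{cornean}. Let $F(t)=E_0^2/t$, and suppose that
\begin{equation}
(\ln F)'\le\frac1{3W}+\frac{t}{9W^2}\qquad(0<t\le W).
\label{condI}
\end{equation}
Since $\theta\ge\sin\theta+\frac16\sin^3\theta$ and $\tan\theta>\theta+\theta^3/3$ for $0<\theta<\pi/2$, we have
\begin{equation}
\frac{d\ln E_0}{d\theta}=\frac{1+t(\ln F)'}{\tan\theta}\le\frac{1+\theta^2/3}{\tan\theta}<\frac1\theta .
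\end{equation}
Thus $E_0/\theta$ is strictly decreasing. If $\theta_{k+q}$ exceeds both $\theta_k$ and $\theta_q$, then $E_0(k)+E_0(q)>(\theta_k+\theta_q)E_0(k+q)/\theta_{k+q}$, and Eq.~(\ref{triangle}) yields
\begin{equation}
E_0(k+q)<E_0(k)+E_0(q)\qquad(k,q\ne0).
\label{sub0}
\end{equation}
Otherwise Eq.~(\ref{sub0}) holds simply because $E_0$ increases with $\theta$.

For the gapped branches, suppose that there is a number $Z$ such that
\begin{equation}
\frac{dE_{1,2}}{dt}\le Z,\qquad F>Z^2W\qquad(0<t\le W).
\label{condII}
\end{equation}
Then for $\nu=1,2$ and $q\ne0$,
\begin{equation}
|E_\nu(k+q)-E_\nu(k)|\le Z\sqrt{Wt_q}<E_0(q).
\label{sub1}
\end{equation}
Equations~(\ref{sub0}) and (\ref{sub1}) close every channel with $\nu''\le\max(\nu,\nu')$. Indeed, if $\nu\ge\nu''$, the ordering of the branches gives $D\ge E_{\nu''}(k)+E_0(q)-E_{\nu''}(k+q)\ge0$, and both equalities can hold only if a zero-momentum phonon takes part. Four channels remain,
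\begin{equation}
1\leftrightarrow0+0,\quad2\leftrightarrow0+0,\quad2\leftrightarrow1+0,\quad2\leftrightarrow1+1.
\label{four}
\end{equation}

To verify Eqs.~(\ref{condI}) and (\ref{condII}) without solving for the spectrum, we use $Bf=E^2A^{-1}f$, which gives the variational formula
\begin{equation}
F(t)=\min_x\frac{x\cdot Bx}{x\cdot Rx},\qquad R=\frac{t}{t+K}.
\label{var}
\end{equation}
Here $R\le1$, $R\phi=\phi$, and $R'=K(t+K)^{-2}\ge0$. With $w=\phi\cdot G\phi$ and $x$ the minimizer, it follows that
\begin{gather}
t+\lambda_-\le F\le t+2w,\label{Fbound}\\
(\ln F)'=\frac{|x|^2}{x\cdot Bx}-\frac{x\cdot R'x}{x\cdot Rx}\le\frac1{\lambda_-}.
\label{dF}
\end{gather}

Our first result holds for any stable condensate and any nonzero Rabi frequencies. We define the $J$-independent quantities
\begin{gather}
L=\max(\kappa_2,\lambda_+)+\frac{\lambda_-}3,\qquad
Z_0=\frac L2\Big(\frac1{\lambda_-}+\frac1{m_1}\Big),\nn\\
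\rho=\min\{m_1,\;m_2-m_1,\;|m_2-2m_1|\}.
\end{gather}
\emph{All Landau and Beliaev rates vanish if}
\begin{equation}
4dJ<\min\Big\{\frac{\lambda_-}3,\;\frac{\lambda_-}{Z_0^2},\;\frac{\rho^2}{4L}\Big\}.
\label{weak}
\end{equation}
The right-hand side is positive unless the gaps happen to be in the ratio $1:1$ or $1:2$.

To see this, note that $W<\lambda_-/3$ gives Eq.~(\ref{condI}) through Eq.~(\ref{dF}), and that it bounds $\|A\|$, $\|B\|$, and all energies by $L$. From $f\cdot Bf=E$ and $g=Bf/E$ we get $|f|^2\le E/\lambda_-$ and $|g|^2\le L/E$. Equations~(\ref{HF}) and (\ref{Fbound}) then give Eq.~(\ref{condII}) with $Z=Z_0$. The phonon band has width at most $\sqrt{LW}$, and each gapped band has width at most $Z_0W\le\sqrt{LW}$. In each channel~(\ref{four}), $D$ therefore stays within $2\sqrt{LW}<\rho$ of its value at $k=q=0$, whose modulus is at least $\rho$. All channels are closed.

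The drive is essential for this result. In an undriven miscible mixture $K=0$, and there are three sound branches $\sqrt{t(t+2u_\nu)}$, where $u_\nu>0$ are the eigenvalues of $G$. Any interaction between different components makes $u_2>u_0$. Along the diagonal with $k=q$, the mismatch $D$ of the channel $2\leftrightarrow0+0$ is then negative near the origin and positive at the zone corner. This channel is open for every $J$.

We now derive the exact boundary. Let the $U_{jj'}\ge0$ be arbitrary and not all zero, so that immiscible mixtures are included, and assume
\begin{equation}
\Omega-|\Delta|\ge10\,\ub,\qquad\ub=n\max_{j,j'}U_{jj'}.
\label{strong}
\end{equation}
We show below that the condensate is then stable. Let $Q$ be the projector orthogonal to $\phi$, let $K^+$ be the pseudoinverse of $K$, and set $\zeta=(K+2G)^{-1}\phi$. We define an effective interaction $u_*$ by
\begin{equation}
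\frac1{2u_*}=\frac{|\zeta|^2}{\phi\cdot\zeta}-\frac{\zeta\cdot K^+\zeta}{(\phi\cdot\zeta)^2}.
\label{ustar}
\end{equation}
Writing $E_\nu[\theta]$ for the energy at $t=W\sin^2\theta$, we also define
\begin{align}
D_+&=2E_1[\pi/2]-m_2,\nn\\
D_-&=\min_{\substack{\theta,\theta'\ge0\\\theta+\theta'\le\pi/2}}\big(E_1[\theta]+E_1[\theta']-E_2[\theta+\theta']\big).
\label{Dpm}
\end{align}
Our main result is that, under Eq.~(\ref{strong}), \emph{all channels are closed if and only if}
\begin{equation}
u_*\ge6dJ\qquad\text{and}\qquad0\notin[D_-,D_+].
\label{main}
\end{equation}
For one component Eq.~(\ref{ustar}) gives $u_*=Un$, and the first condition is that of Ref.~\cite{tsuchiya}.

The proof starts with bounds on $K$ and $G$. Both level spacings of $h$ are at least $5\ub$, and the mean fields $\sum_lU_{jl}n_l$ lie in $[0,\ub]$. Weyl's inequality gives
\begin{equation}
\kappa_1\ge4\ub,\qquad\kappa_2-\kappa_1\ge4\ub.
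\end{equation}
For a unit vector $x$, let $p$ and $-p'$ be the sums of the positive and of the negative numbers $\phi_jx_j$. Then $p+p'\le1$ and $-2\ub pp'\le x\cdot Gx\le\ub(p+p')^2$. Moreover $(G\phi)_j=\phi_j\sum_lU_{jl}n_l$, so that $|G\phi|^2\le\ub w$. Hence
\begin{equation}
-\frac\ub2\le G\le\ub,\qquad|QG\phi|^2\le w(\ub-w)\le\frac{\ub^2}4.
\label{Gbound}
\end{equation}
On the range of $Q$ we have $Q(K+2G)Q\ge3\ub$. The Schur complement of this block in $K+2G$ is at least $2w-4w/3>0$, which proves stability. Finally, $A-\ub\le B\le A+2\ub$ and the min-max principle give
\begin{equation}
(t+\kappa_\nu)(t+\kappa_\nu-\ub)\le E_\nu^2\le(t+\kappa_\nu)(t+\kappa_\nu+2\ub).
\label{Ebound}
\end{equation}

In particular, $E_0$ never touches $E_1$. The matrix $R$ extends analytically to $t=0$, where $R=\phi\phi^T$ and $R'=K^+$. Thus $1/F$ is a simple eigenvalue of $B^{-1/2}RB^{-1/2}$ for all $t\ge0$, and $F$ is analytic there. We project $Bx=FRx$ with $Q$ and set $y=Qx$, obtaining
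\begin{equation}
Q(B-FR)Q\,y=-2(\phi\cdot x)\,QG\phi.
\end{equation}
Since $F\le t+2\ub<t+\kappa_1$, we have $FR\le t$ on the range of $Q$, so the matrix on the left is at least $3\ub$. Therefore $\phi\cdot x\ne0$, and we may normalize $x=\phi+y$, with $|y|\le1/3$ and $x\cdot Rx\ge1$. At $t=0$ we have $F=1/(\phi\cdot\zeta)$ and $x=F\zeta$, and Eq.~(\ref{dF}) becomes
\begin{equation}
(\ln F)'(0)=\frac1{2u_*}.
\label{slope0}
\end{equation}
The bound $F<t+\kappa_1$ also gives $FR'\le1-R$, whence $F'=(|x|^2-Fx\cdot R'x)/(x\cdot Rx)\ge1$. Consequently $F$ is increasing and
\begin{equation}
0<2u_*\le F(0)\le2\ub.
\label{urange}
\end{equation}

Suppose first that $u_*<6dJ=3W/2$. By Eq.~(\ref{slope0}),
\begin{equation}
E_0[\theta]=\sqrt{WF(0)}\,\Big[\theta+\Big(\frac W{4u_*}-\frac16\Big)\theta^3+O(\theta^5)\Big]
\label{cubic}
\end{equation}
has a positive cubic term. Along the diagonal with $k=q$, the three-phonon mismatch is negative near the origin and positive at the zone corner. It vanishes in between, so the first condition in Eq.~(\ref{main}) is necessary.

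Suppose now that $u_*\ge3W/2$, so that $W\le2\ub/3$ and $\kappa_1\ge6W$. We must extend the long-wavelength information~(\ref{slope0}) to the whole band. With $x$ frozen at the minimizer for a given $t$, the function $\ln(x\cdot Bx)-\ln(x\cdot Rx)$ lies above $\ln F$ and touches it at $t$. Its second derivative therefore bounds that of $\ln F$. Its first term is concave, and $R''=-2K(t+K)^{-3}$, so
\begin{align}
(\ln F)''&\le-\frac{x\cdot R''x}{x\cdot Rx}+\Big(\frac{x\cdot R'x}{x\cdot Rx}\Big)^2\nn\\
&\le\frac{2|y|^2+|y|^4}{\kappa_1^2}<\frac1{9W^2}.
\end{align}
Integration from $t=0$ gives Eq.~(\ref{condI}).

For the gapped branches, Eq.~(\ref{bdg}) gives $(E+A+G)\cV=-G\,\cU$. Since $A+G=(A+B)/2$ is positive, $|\cV|\le\ub|\cU|/E$. With $|\cU|^2-|\cV|^2=1$ and $E^2\ge12\ub^2$ from Eq.~(\ref{Ebound}), we find
\begin{equation}
1\le\frac{dE_{1,2}}{dt}\le\frac{m_1^2+\ub^2}{m_1^2-\ub^2}\le\frac{13}{11}.
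\label{slope}
\end{equation}
As $F\ge2u_*\ge3W$, Eq.~(\ref{condII}) holds as well, and only the channels~(\ref{four}) remain. Equation~(\ref{Ebound}) gives $E_0\le4\ub/3$ and $E_1\le W+\kappa_1+\ub$. Hence, at all momenta,
\begin{align}
E_0(k)+E_0(q)&\le\tfrac83\ub<\sqrt{12}\,\ub\le m_1,\nn\\
E_1(k)+E_0(q)&\le\kappa_1+3\ub\le\kappa_2-\ub<m_2,
\end{align}
which closes the first three.

In the last channel, $2\leftrightarrow1+1$, the maximum of $D$ is $D_+$, attained at $k=q=(\pi,\dots,\pi)$. If $\theta_k+\theta_q\le\pi/2$, Eqs.~(\ref{HF}) and (\ref{triangle}) give $D\ge D_-$. Otherwise we lower the two angles until their sum is $\pi/2$ and use $E_2\le E_2[\pi/2]$, with the same conclusion. The value $D_-$ is attained on the diagonal. By continuity the range of $D$ is exactly $[D_-,D_+]$, which completes the proof of Eq.~(\ref{main}).

The second condition in Eq.~(\ref{main}) is a three-level effect. For two components with level spacing $\Omega\ge5\ub$, the same proof leaves only $u_*\ge6dJ$. For three components $2\delta_1-\delta_2=\Delta$, so near resonance a quantum of the top branch can split into two dark-state quanta however strong the drive is. To locate this window we use
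\begin{align}
&\sin^2\theta+\sin^2\theta'-\sin^2(\theta+\theta')\nn\\
&\quad=-[\cos(\theta-\theta')-\cos(\theta+\theta')]\cos(\theta+\theta')\ge-\tfrac14,
\end{align}
with equality at $\theta=\theta'=\pi/6$. Together with Eq.~(\ref{slope}), this confines the window to $-10dJ<2m_1-m_2<2dJ$. For $m_1/\ub\to\infty$ it becomes
\begin{equation}
-8dJ\le2m_1-m_2\le dJ.
\end{equation}
Weyl's inequality gives $|2\kappa_1-\kappa_2-\Delta|\le2\ub$, and Eq.~(\ref{Ebound}) gives $|m_\nu-\kappa_\nu|\le\ub$, so $|2m_1-m_2-\Delta|\le5\ub$. Since $u_*\ge6dJ$ implies $dJ\le\ub/6$, any detuning $|\Delta|\ge7\ub$ then avoids the window.

An open channel damps the modes unless the vertex vanishes on the resonance surface. We can evaluate the vertex, and also drop the assumption~(\ref{strong}), in two models. The first is that of Ref.~\cite{sjc3}, in which $n_jU_{jj}=u>0$ and different components do not interact. The second has spin-independent interactions, $nU_{jj'}=u>0$. In both the mean field is the same for all components, so $\phi=e_0$, $Ke_\nu=\delta_\nu e_\nu$, and $Ge_\nu=u_\nu e_\nu$. Here $u_0=u$, while $u_1=u_2=u$ in the first model and $u_1=u_2=0$ in the second. Labeling the branches by the dressed states, we have
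\begin{equation}
E_\nu=\sqrt{(t+\delta_\nu)(t+\delta_\nu+2u_\nu)},
\label{exact}
\end{equation}
with $f=\sqrt S\,e_\nu$, $g=e_\nu/\sqrt S$, and $S=(t+\delta_\nu)/E_\nu$. The vertex~(\ref{vertex}) becomes
\begin{align}
M={}&\frac{C_{\nu\nu'\nu''}}{2\sqrt{nS_\alpha S_\beta S_\gamma}}\Big[(u_\nu+u_{\nu'}+u_{\nu''})S_\alpha S_\beta S_\gamma\nn\\
&\qquad+u_\nu S_\alpha+u_{\nu'}S_\beta-u_{\nu''}S_\gamma\Big],
\label{Mexact}
\end{align}
where $C_{\nu\nu'\nu''}=\sum_je_{\nu j}e_{\nu'j}e_{\nu''j}/e_{0j}$ is symmetric in its indices. Orthonormality, and the fact that $e_{2j}/e_{0j}$ is constant on the support $j=a,c$ of the dark state, give
\begin{equation}
C_{0\nu\nu'}=\delta_{\nu\nu'},\qquad|C_{112}|=\sqrt{\frac{\Omega+\Delta}{\Omega-\Delta}}.
\label{select}
\end{equation}
The first three channels~(\ref{four}) thus have zero vertex at every drive strength.

When $u_\nu=u$ for all three modes, $S/E=1/(u+\sqrt{u^2+E^2})$ decreases with $E$. On resonance this gives $S_\alpha+S_\beta>S_\gamma$, and the bracket in Eq.~(\ref{Mexact}) is strictly positive. Both models have $F=t+2u$, so for $u<6dJ$ Eq.~(\ref{cubic}) applies with $u_*=u$. The three-phonon mismatch then changes sign across a surface on which $M\neq0$. Some phonons therefore have $\Gamma^B>0$, and some have $\Gamma^L>0$ at any nonzero temperature, independently of the drive. For a strong drive all phonons lie below the gap, so the gap by itself does not prevent Landau damping.

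For $u\ge6dJ$, Eq.~(\ref{condI}) holds and the three-phonon channel is closed. In the spin-independent model $S=1$ on the gapped branches, and Eqs.~(\ref{Mexact}) and (\ref{select}) leave only the channels $\nu\leftrightarrow\nu+0$. These are closed by Eq.~(\ref{sub1}) with $Z=1$.

In the model of Ref.~\cite{sjc3}, $E_\nu=\ve(t+\delta_\nu)$ with the increasing, strictly concave function $\ve(\xi)=\sqrt{\xi(\xi+2u)}$. Shifting both arguments by $\delta_\nu>0$ reduces any nonzero difference of two values of $\ve$. Equation~(\ref{sub0}) therefore implies $|E_\nu(k+q)-E_\nu(k)|<E_0(q)$ for $\nu=1,2$ and $q\ne0$, and only $2\leftrightarrow1+1$ survives. Its mismatch again ranges over $[D_-,D_+]$, and its vertex is nonzero on resonance. All rates thus vanish if $0\notin[D_-,D_+]$, and damping is present if $D_-<0<D_+$.

This window lies entirely at negative detuning. By concavity, both partial derivatives of $T(\xi,\xi')=\ve^{-1}(\ve(\xi)+\ve(\xi'))$ exceed one for $\xi,\xi'>0$. Equation~(\ref{sub0}) gives $T(t_k,t_q)\ge t_{k+q}$, and so
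\begin{equation}
T(t_k+\delta_1,t_q+\delta_1)>t_{k+q}+2\delta_1=t_{k+q}+\delta_2+\Delta.
\end{equation}
For $\Delta\ge0$ this means $D>0$. We conclude that, at any nonzero temperature and for all Rabi frequencies,
\begin{equation}
\Gamma^L=\Gamma^B=0\ \text{for every mode}\quad\Longleftrightarrow\quad u\ge6dJ.
\label{solv}
\end{equation}
This holds in the spin-independent model at every detuning. In the model of Ref.~\cite{sjc3} it holds for $\Delta\ge0$ in the $V$ configuration and $\Delta\le0$ in the $\Lambda$ configuration, which includes the resonant drive for which the rates were calculated there.

These predictions can be tested with Bragg spectroscopy, which has resolved Beliaev damping in $^{87}$Rb~\cite{katz}, supplemented by Raman pulses for the gapped branches. The $F=1$ interactions of $^{87}$Rb are nearly spin independent, so in a three-dimensional lattice the threshold lies near $U/J=18/n$. For several atoms per site this is well inside the superfluid phase. The rates~(\ref{rates}) presuppose a weakly depleted condensate with one orbital per site. They are the leading contribution, of order $1/n$, at fixed $nU_{jj'}$, $J$, drive, and temperature. Our results do not exclude collisions among four quasiparticles, which enter formally at order $1/n^2$ and leave a residual linewidth.

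In conclusion, a driven three-component lattice BEC can be free of Landau and Beliaev damping on all branches and at all momenta. The drive gaps two branches and detunes the transitions between branches, while the lattice forbids the absorption and emission of the remaining phonon within each branch. For arbitrary repulsive interactions and a strong drive, Eq.~(\ref{main}) is the exact boundary of the region without three-quasiparticle resonances. Equations~(\ref{weak}) and (\ref{solv}) extend the protection to arbitrarily weak drives. These conditions identify the lattice parameters and detunings best suited to storing collective excitations in three-level condensates.

\end{document}
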